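\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\qe}{\mathbb R^d_\theta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\ri}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\def\qd{\,{\mathchar'26\mkern-12mu d}}

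\begin{document}

\title[Quantum differentiability by coherent states]
{Quantum differentiability on noncommutative Euclidean spaces by coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of McDonald, Sukochev and Xiong that, on a
quantum Euclidean space, the quantised differential $\qd x$ lies in
$\cL_{d,\infty}$ exactly when $x$ lies in the Sobolev space $\dot W^1_d$. One
argument covers every $d\ge2$, every deformation matrix and every tempered
distribution $x$. It also gives the asymptotics of the singular values, and with
them the trace formula, whose original statement needs a correction when $d\ge3$.
The only tools are Hardy's inequality and two inequalities of Berezin--Lieb type,
all of which are proved here.
\end{abstract}

\maketitle

\section{Introduction}

A quantum Euclidean space $\qe$ is a deformation of $\R^d$ in which the
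commutators of the coordinates are prescribed by a real antisymmetric matrix
$\theta$. These spaces go back to the phase space quantum mechanics of Groenewold
and Moyal, and they are the basic non-compact examples of noncommutative geometry.

In Connes' quantised calculus \cite{Connes}, the differential of $x$ is replaced
by the operator
\[
  \qd x=\ri[\sgn(\cD),1\otimes x],
\]
where $\cD$ is the Dirac operator. The smoothness of $x$ should then be visible in
the decay of the singular values $\mu(n,\qd x)$. On $\R^d$ with $d\ge2$, Janson
and Wolff \cite{JW} showed that only constants have $\qd x\in\cL_d$. The endpoint
condition $\qd x\in\cL_{d,\infty}$ is equivalent to $\nabla x\in L_d$
\cite{RS,CST,LMSZ}, and the asymptotics of $\mu(n,\qd x)$ were found by Frank,
Sukochev and Zanin \cite{FSZ}. For recent work in the commutative setting see
\cite{Frank26,Hyt}.

\medskip

McDonald, Sukochev and Xiong \cite{MSX} proved the endpoint characterisation and a
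trace formula on $\qe$, under \emph{a priori} integrability assumptions. Their
proof combines the Cwikel estimates of \cite{LeSZ}, double operator integrals, an
approximation theory for Sobolev spaces, a long series of commutator estimates,
and a $C^*$-algebraic form of Connes' trace theorem. They later removed the
integrability assumption from the sufficient condition \cite{MSX23} (see the
account in \cite{Tian}). Tian \cite{Tian} obtained spectral asymptotics for
$\det\theta\neq0$ from operator zeta functions and a noncommutative Tauberian
theorem, as had been done for quantum tori in \cite{SXZ}. Most recently, Pang, Wang
and Zhang \cite{PWZ} treated commutators with fractional Laplacians for all
$\theta$ and all tempered distributions. They use Cwikel estimates, double operator
integrals, Tian's asymptotic theorem and a new approximation theory for
distributions. A pseudodifferential approach to operator-valued symbols is given
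in \cite{MXZ}.

The purpose of this paper is to prove the results of \cite{MSX} with none of this
machinery. About $\qe$ we assume only the Plancherel theorem and the density of
the Schwartz class in $L_p(\qe)$.

\subsection{Main results on quantum differentiability}

Throughout, $d\ge2$ and $\theta$ is an arbitrary real antisymmetric $d\times d$
matrix. The notation is explained in Section~\ref{sec:prelim}. The first theorem
contains \cite[Theorem 1.1]{MSX}.

\begin{thm}\label{sufficiency}
If $x\in\dot W^1_d(\qe)$, then $\qd x$ extends to an operator in $\cL_{d,\infty}$,
and
\[
  \|\qd x\|_{d,\infty}\lesssim_d\|x\|_{\dot W^1_d}.
\]
\end{thm}

The second is the trace formula. For $s\in\Sp$ write
$A_j(s)=\partial_jx-s_j\sum_ks_k\partial_kx$, and let $ds$ be the surface measure.

\begin{thm}\label{trace}
Let $x\in\dot W^1_d(\qe)$. For every continuous normalised trace $\varphi$ on
$\cL_{1,\infty}$,
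\begin{equation}\label{eq:main}
  \varphi(|\qd x|^d)=\lim_{n\to\infty}n\,\mu(n,\qd x)^d
  =\frac1{d(2\pi)^d}\int_{\Sp}(\tr\otimes\tau_\theta)
  \Big(\Big|\sum_{j=1}^d\g_j\otimes A_j(s)\Big|^d\Big)\,ds .
\end{equation}
This quantity is comparable to $\|x\|^d_{\dot W^1_d}$, with constants depending
only on $d$.
\end{thm}

An asymptotic formula of this form is due to Tian \cite{Tian} when
$\det\theta\ne0$. In \cite[Theorem 1.2]{MSX} the right hand side is stated without
the matrices $\g_j$, as
\begin{equation}\label{eq:old}
  c_d\int_{\Sp}\tau_\theta\Big(\Big(\sum_{j=1}^d|A_j(s)|^2\Big)^{d/2}\Big)\,ds .
\end{equation}
The two expressions agree when $d=2$, and they are always comparable. For $d\ge3$,
however, no constant $c_d$ makes \eqref{eq:old} correct for all $x$, even when
$\theta=0$. We prove these assertions in Remark~\ref{rk:gamma}.

The third theorem contains \cite[Theorem 1.5]{MSX}, where it is assumed that
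$x\in L_d+L_\infty$ if $d>2$ and that $x\in L_\infty$ if $d=2$.

\begin{thm}\label{necessity}
Let $x\in\cS'(\qe)$. If $\qd x$ extends to an operator in $\cL_{d,\infty}$, then
$x\in\dot W^1_d(\qe)$ and
\[
  \|x\|_{\dot W^1_d}\lesssim_d\|\qd x\|_{d,\infty}.
\]
\end{thm}

By Theorems~\ref{trace} and~\ref{necessity}, $\mu(n,\qd x)=o(n^{-1/d})$ forces
every $\partial_jx$ to vanish. In particular:

\begin{cor}
If $x\in\cS'(\qe)$ and $\qd x$ extends to an operator in $\cL_q$ with $q\le d$,
then $x$ is constant.
\end{cor}

\subsection{Main commutator estimate}

The remaining theorem of \cite{MSX}, Theorem 1.6 there, concerns the Bessel
potential $J=(1-\Delta_\theta)^{1/2}$. We do not need it, but it too has a short
direct proof, valid on the whole Schwartz class.

\begin{thm}\label{commutator}
Let $x\in\cS(\qe)$, let $\alpha,\beta\in\R$ and put $\nu=\beta-\alpha+1$. Then
$[J^\alpha,x]J^{-\beta}$ has a bounded extension if $\nu\ge0$, and the extension
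is in $\cL_{d/\nu,\infty}$ if $\nu>0$.
\end{thm}

\subsection{The method and its sources}

We study the Riesz means $\Tr(|\qd x|-\la)_+$ in place of $|\qd x|^d$. These means
measure the trace norm distance to a ball of the operator norm. They therefore
decrease under any map which contracts both norms, and we apply this remark three
times. Quantisation by dilated windows gives Theorem~\ref{sufficiency}.
Quantisation by translated windows gives the upper bound in \eqref{eq:main}. The
adjoint of the latter map gives the lower bound. It applies to any bounded operator,
so it proves Theorem~\ref{necessity} at the same time.

The individual devices are not new. Lemmas~\ref{lem:upper} and~\ref{lem:lower} are
operator-valued forms of the inequalities of Berezin \cite{Berezin} and Lieb
\cite{Lieb}, whose use for Weyl laws is standard \cite[Chapter 12]{LL}. Cutting a
potential at a height which depends on the scale is Cwikel's idea \cite{Cwikel};
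see also \cite{HKRV}, and \cite{Frank14} for Cwikel's theorem in terms of Riesz
means. The identity \eqref{eq:sylvester} is a homogeneous form of the factorisation
of divided differences used in \cite{LMSZ,MSX}. Lemma~\ref{lem:riesz} and the
decomposition into cubes in Section~\ref{sec:comm} follow Birman and Solomyak
\cite{BS}. Our contribution is to show that these devices are enough.

\medskip

Section~\ref{sec:prelim} fixes the notation and proves the Berezin--Lieb type
estimates. Theorem~\ref{sufficiency} is proved in Section~\ref{sec:suff}, and
Theorems~\ref{trace} and~\ref{necessity} in Section~\ref{sec:weyl}.
Section~\ref{sec:comm}, on which nothing else depends, proves
Theorem~\ref{commutator}.

\section{Notation and preliminary results}\label{sec:prelim}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$.
Subscripts show what the constant depends on.

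\subsection{Operators, ideals and traces}

We refer to \cite{LSZ} for this material. The singular values of $T$ are
$\mu(n,T)$, $n\ge0$. The Schatten classes are $\cL_p$, and $\cL_{p,\infty}$ is
defined by $\|T\|_{p,\infty}=\sup_n(n+1)^{1/p}\mu(n,T)<\infty$. A trace on
$\cL_{1,\infty}$ is a unitarily invariant linear functional. It vanishes on
operators of finite rank, and it is called normalised if it takes the value $1$ on
$\mathrm{diag}(\frac1{n+1})$.

Let $\cM$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$.
For $z\in\cM$ and $\la>0$ put $\rho_\la(z)=\tau((|z|-\la)_+)\in[0,\infty]$. Then
\begin{equation}\label{eq:var}
  \rho_\la(z)=\min\{\|z-b\|_1:\ b\in\cM,\ \|b\|_\infty\le\la\}.
\end{equation}
Indeed, the generalised singular values satisfy $\mu(z)\le\mu(z-b)+\la$ for every
such $b$, and the minimum is attained at $b=z\min\{1,\la/|z|\}$. The spectral
theorem and the formula $\int_1^\infty(r-1)r^{-d-1}dr=\frac1{d(d-1)}$ give
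\begin{equation}\label{eq:scale}
  \int_0^\infty\rho_\la(rz)\,\frac{dr}{r^{d+1}}=\frac{\la^{1-d}}{d(d-1)}\,\|z\|_d^d .
\end{equation}
For the algebra of all bounded operators we write $R_\la(T)=\Tr(|T|-\la)_+$ in
place of $\rho_\la(T)$. Define $w_\pm(T)\in[0,\infty]$ by
\[
  w_+(T)^d=\limsup_{\la\to0}\,(d-1)\la^{d-1}R_\la(T),\qquad
  w_-(T)^d=\liminf_{\la\to0}\,(d-1)\la^{d-1}R_\la(T).
\]

\begin{lem}\label{lem:riesz}
\begin{enumerate}[\rm(i)]
\item $\|T\|_{d,\infty}^d\asymp_d\sup_{\la>0}\la^{d-1}R_\la(T)$.
\item $w_+$ is a continuous seminorm on $\cL_{d,\infty}$ which vanishes on $\cL_d$.
\item If $w_-(T)=w_+(T)=\kappa<\infty$, then $n\,\mu(n,T)^d\to\kappa^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_T(\la)$ be the rank of the spectral projection $\chi_{(\la,\infty)}(|T|)$.
Then $\|T\|^d_{d,\infty}=\sup_\la\la^dN_T(\la)$ and
$R_\la(T)=\int_\la^\infty N_T\ge\la N_T(2\la)$. This gives (i). It also shows that
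$w_+(T)=0$ if $\la^dN_T(\la)\to0$, as is the case for $T\in\cL_d$. By
\eqref{eq:var}, $R_\la(S+T)\le R_{(1-\varepsilon)\la}(S)+R_{\varepsilon\la}(T)$ for
$0<\varepsilon<1$, so
\[
  w_+(S+T)^d\le(1-\varepsilon)^{1-d}w_+(S)^d+\varepsilon^{1-d}w_+(T)^d .
\]
The infimum over $\varepsilon$ is $(w_+(S)+w_+(T))^d$, and (ii) follows. Finally,
since $N_T$ is non-increasing,
\[
  \frac{R_\la(T)-R_{q\la}(T)}{(q-1)\la}\le N_T(\la)\le
  \frac{R_{\la/q}(T)-R_\la(T)}{(1-1/q)\la},\qquad q>1 .
\]
Multiply by $\la^d$, let $\la\to0$ and then let $q\to1$. We get
$\la^dN_T(\la)\to\kappa^d$, which is equivalent to (iii).
\end{proof}

\subsection{Quantum Euclidean spaces}

As in \cite{MSX}, $L_\infty(\qe)$ is the von Neumann algebra on $L_2(\R^d)$
generated by the unitaries $(U(t)\eta)(u)=e^{-\frac\ri2(t,\theta u)}\eta(u-t)$. For
integrable $f$, the operator $U(f)=\int f(t)U(t)\,dt$ has norm at most $\|f\|_1$
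and integral kernel
\begin{equation}\label{eq:kernel}
  \omega(u,v)f(u-v),\qquad\text{where }\ \omega(u,v)=e^{\frac\ri2(v,\theta u)} .
\end{equation}
Note that $|\omega|=1$ and $\omega(u,v)\omega(v,u)=1$. The Schwartz class is
$\cS(\qe)=U(\cS(\R^d))$, and on it the canonical trace is
$\tau_\theta(U(f))=(2\pi)^df(0)$.

Let $N=2^{\lfloor d/2\rfloor}$, and let $\g_1,\dots,\g_d\in M_N(\C)$ be
self-adjoint with $\g_j\g_k+\g_k\g_j=2\delta_{jk}$. From now on
\[
  H=L_2(\R^d;\C^N),\qquad\cM=M_N(\C)\otimes L_\infty(\qe),\qquad
  \tau=(2\pi)^{-d}\tr\otimes\tau_\theta .
\]
We allow $f$ in $U(f)$ to be matrix-valued, and we identify $x$ with $1\otimes x$.
This changes $L_p$ norms only by constant factors. We write $\|\cdot\|_p$ for norms
in $L_p(\cM,\tau)$ and $\|\cdot\|_{\cL_p}$ for Schatten norms on $H$. Two basic
facts will be used; see \cite[Section 1]{GJP}.
\begin{enumerate}[\rm(Q1)]
\item The Schwartz class embeds continuously in $L_p(\cM)$ for $1\le p\le\infty$.
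It is norm dense for $p<\infty$ and weak$^*$ dense for $p=\infty$.
\item For Schwartz functions, $\tau(U(f)U(k))=\int\tr(f(t)k(-t))\,dt$. The map $U$
extends to a unitary from $L_2(\R^d;M_N(\C))$ onto $L_2(\cM)$.
\end{enumerate}

Through the pairing in (Q2), every tempered distribution on $\qe$ is $U(f)$ for a
unique $f\in\cS'(\R^d)$. Its derivatives are $\partial_jU(f)=U(t_jf)$. The space
$\dot W^1_d(\qe)$ consists of those $x\in\cS'(\qe)$ for which
$\|x\|_{\dot W^1_d}=\sum_j\|\partial_jx\|_d$ is finite. Here we set $\|z\|_d=\infty$
for a distribution $z\notin L_d$. By (Q1) and duality,
\begin{equation}\label{eq:dual}
  \|z\|_d=\sup\{|(z,z')|:\ z'\text{ Schwartz},\ \|z'\|_{d/(d-1)}\le1\},
\end{equation}
so $\|\cdot\|_d$ is lower semicontinuous under convergence of distributions.

By weak$^*$ density, \eqref{eq:kernel} is the distribution kernel of every
$U(f)\in\cM$. We use the same letter for a function on $\R^d$ and for the operator
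of multiplication by it on $H$. If $z\in L_2\cap\cM$ and $g\in L_2\cap L_\infty$ is
scalar, then \eqref{eq:kernel} and (Q2) give
$\|zg\|_{\cL_2}=\|gz\|_{\cL_2}=\|g\|_2\|z\|_2$. Writing $z\in L_1\cap\cM$ as a
product of two elements of $L_2$ norm $\|z\|_1^{1/2}$, we obtain
\begin{equation}\label{eq:basic}
  \|g\,z\,g'\|_{\cL_1}\le\|g\|_2\,\|g'\|_2\,\|z\|_1,
  \qquad g,g'\in L_2(\R^d)\cap L_\infty(\R^d).
\end{equation}

The Dirac operator $\cD$ is multiplication by $\g(u)=\sum_ju_j\g_j$. Thus $|\cD|$ is
multiplication by $|u|$, and $\sgn(\cD)$ is multiplication by $F(u)=\g(u)/|u|$. For
$x=U(f)\in\cS'(\qe)$, we define $\qd x$ as the sesquilinear form on
$\cC=C_c^\infty(\R^d\setminus\{0\};\C^N)$ with distribution kernel
\begin{equation}\label{eq:qd}
  \ri\,\omega(u,v)\,(F(u)-F(v))\,f(u-v).
\end{equation}
All $x$ considered in \cite{MSX} lie in $L_2+L_\infty$. For these, $x\chi_K$ is
bounded when $K$ is compact, so the commutator $\ri[\sgn(\cD),x]$ is defined on
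compactly supported vectors and has the kernel \eqref{eq:qd}. Since $\cC$ is dense
in $H$, the two definitions lead to the same bounded extension.

\subsection{Berezin--Lieb type estimates}

Let $\Omega$ be an open subset of a Euclidean space, with a Radon measure $m$. By a
\emph{family of windows} we mean real functions
$g_\xi\in L_2(\R^d)\cap L_\infty(\R^d)$, $\xi\in\Omega$, with $g_\xi(u)$ jointly
continuous and
\[
  \int_\Omega g_\xi(u)^2\,dm(\xi)=1\qquad\text{for }u\neq0 .
\]

\begin{lem}\label{lem:upper}
Let $b:\Omega\to\cM$ be norm continuous and let $\la>0$. If the right hand side
below is finite, then $Q(b)=\int_\Omega g_\xi\,b(\xi)\,g_\xi\,dm(\xi)$ converges
weakly to a bounded operator, and
\[
  R_\la(Q(b))\le\int_\Omega\|g_\xi\|_2^2\;\rho_\la(b(\xi))\,dm(\xi).
\]
\end{lem}

\begin{proof}
Put $b'=b\min\{1,\la/|b|\}$ and $b''=b-b'$. For $\eta,\zeta\in H$ the
Cauchy--Schwarz inequality gives
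\[
  \int_\Omega|\langle b'(\xi)g_\xi\eta,g_\xi\zeta\rangle|\,dm(\xi)
  \le\la\|\eta\|\,\|\zeta\|,
\]
so $\|Q(b')\|\le\la$. Since $\|b''(\xi)\|_1=\rho_\la(b(\xi))$, \eqref{eq:basic}
bounds $\|Q(b'')\|_{\cL_1}$ by the stated integral. Now apply \eqref{eq:var}.
\end{proof}

For the dual estimate take $\Omega=\R^d$ with Lebesgue measure and
$g_\xi=g(\cdot-\xi)$, where $g\in C_c^\infty(\R^d)$ is real and $\|g\|_2=1$. Let $T$
be a bounded operator on $H$. By \eqref{eq:basic} and the duality
$L_1(\cM)^*=\cM$, the formula
\begin{equation}\label{eq:flat}
  \tau(T^\flat(\xi)z)=\Tr(T\,g_\xi\,z\,g_\xi),\qquad z\in L_1\cap\cM,
\end{equation}
defines a norm continuous function $T^\flat:\R^d\to\cM$ with
$\|T^\flat(\xi)\|_\infty\le\|T\|$.

\begin{lem}\label{lem:lower}
For every bounded $T$ and every $\la>0$ we have
$\int_{\R^d}\rho_\la(T^\flat(\xi))\,d\xi\le R_\la(T)$.
\end{lem}

\begin{proof}
Assume that $R_\la(T)<\infty$, and write $T=B+C$ with $\|B\|\le\la$ and
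$\|C\|_{\cL_1}=R_\la(T)$. Factor $C=C_1C_2$ with
$\|C_i\|_{\cL_2}^2=\|C\|_{\cL_1}$. Since $\|B^\flat(\xi)\|_\infty\le\la$,
\eqref{eq:var} and \eqref{eq:flat} give
\[
  \rho_\la(T^\flat(\xi))\le\|C^\flat(\xi)\|_1\le\|g_\xi Cg_\xi\|_{\cL_1}
  \le\|g_\xi C_1\|_{\cL_2}\|C_2g_\xi\|_{\cL_2}.
\]
The square of each of the last two factors has integral $\|C\|_{\cL_1}$, and the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{sufficiency}}\label{sec:suff}

Since $\g(u)=|u|F(u)$ and $F(u)^2=1$, we have
$F(u)\g(u-v)F(v)=|u|F(v)-|v|F(u)$. It follows that
\begin{equation}\label{eq:sylvester}
  F(u)-F(v)=\sum_{j=1}^d\sigma_j(u,v)(u_j-v_j),\qquad
  \sigma_j(u,v):=\frac{\g_j-F(u)\g_jF(v)}{|u|+|v|}.
\end{equation}
The functions $\sigma_j$ are smooth for $u,v\ne0$ and homogeneous of degree $-1$.

Let $y=(y_1,\dots,y_d)$ be any $d$-tuple of elements $y_j=U(f_j)$ of $\cS'(\qe)$,
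and put $\|y\|_d=\sum_j\|y_j\|_d$. Let $T_y$ be the form on $\cC$ with kernel
\begin{equation}\label{eq:Ty}
  \omega(u,v)\sum_{j=1}^d\sigma_j(u,v)f_j(u-v).
\end{equation}
By \eqref{eq:qd} and \eqref{eq:sylvester},
\begin{equation}\label{eq:grad}
  \qd x=\ri\,T_{\nabla x},\qquad\nabla x=(\partial_1x,\dots,\partial_dx).
\end{equation}
We shall never use the fact that $y$ is a gradient. This is why no approximation in
Sobolev spaces is needed. By \eqref{eq:grad}, Theorem~\ref{sufficiency} is a special
case of the following estimate.

\begin{prop}\label{prop:bound}
If $\|y\|_d<\infty$, then $T_y\in\cL_{d,\infty}$ and
$\|T_y\|_{d,\infty}\lesssim_d\|y\|_d$.
\end{prop}

\begin{proof}
For $z=U(f)$, let $P(z)$ be the form on $\cC$ with kernel
$\omega(u,v)f(u-v)/(|u|+|v|)$. Then
$T_y=\sum_j\big(\g_jP(y_j)-F\g_jP(y_j)F\big)$, so it suffices to prove that
$\|P(z)\|_{d,\infty}\lesssim_d\|z\|_d$. Convergence of $z$ in $L_d$ implies
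convergence of the form $P(z)$, so we may assume that $z$ is bounded. Splitting $z$
into four parts, we may also assume that $z\ge0$.

Let $\eta\in\cC$ and put $\Phi(r)=z^{1/2}e^{-r|\cD|}\eta$. This function and its
derivative decay exponentially as $r\to\infty$. From
$(|u|+|v|)^{-1}=\int_0^\infty e^{-r|u|}e^{-r|v|}dr$ and an integration by parts,
\[
  \langle P(z)\eta,\eta\rangle=\int_0^\infty\|\Phi(r)\|^2dr
  =-2\operatorname{Re}\int_0^\infty\langle\Phi(r),r\Phi'(r)\rangle\,dr .
\]
The Cauchy--Schwarz inequality now yields Hardy's inequality:
\[
  \int_0^\infty\|\Phi(r)\|^2dr\le\int_0^\infty\|2r\Phi'(r)\|^2dr
  =\int_0^\infty\langle(rz)\,g_r\eta,g_r\eta\rangle\,\frac{dr}r,
  \qquad g_r(u):=2r|u|e^{-r|u|}.
\]
We have $\int_0^\infty g_r(u)^2\,dr/r=1$ for $u\ne0$, so the $g_r$ are a family of
windows for the measure $dr/r$. Also $\|g_r\|_2^2=r^{-d}\|g_1\|_2^2$. For
$b(r)=rz$, Lemma~\ref{lem:upper} and \eqref{eq:scale} give
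\[
  R_\la(Q(b))\le\|g_1\|_2^2\int_0^\infty\rho_\la(rz)\,\frac{dr}{r^{d+1}}
  \lesssim_d\la^{1-d}\|z\|_d^d,\qquad\la>0 .
\]
Hence $\|Q(b)\|_{d,\infty}\lesssim_d\|z\|_d$ by Lemma~\ref{lem:riesz}(i). We have
shown that $0\le P(z)\le Q(b)$ on $\cC$. Therefore $P(z)$ is bounded and
$\mu(n,P(z))\le\mu(n,Q(b))$ for all $n$.
\end{proof}

\section{Proofs of Theorems \ref{trace} and \ref{necessity}}\label{sec:weyl}

\subsection{The symbol}

For a tuple $y$ of tempered distributions, define
\[
  a_y(\xi)=\sum_{j=1}^d\sigma_j(\xi,\xi)\otimes y_j\quad(\xi\ne0),\qquad
  \kappa(y)=\Big(\frac1d\int_{\Sp}\|a_y(s)\|_d^d\,ds\Big)^{1/d}\in[0,\infty].
\]
For $s\in\Sp$ we have $\sigma_j(s,s)=\g_j-s_j\g(s)$. Thus
$a_{\nabla x}(s)=\sum_j\g_j\otimes A_j(s)$, and $\kappa(\nabla x)^d$ is the right
hand side of \eqref{eq:main}. Moreover,
\begin{equation}\label{eq:equiv}
  \kappa(y)\asymp_d\|y\|_d .
\end{equation}
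The upper bound is the triangle inequality. For the lower bound, note that the mean
of $a_y$ over $\Sp$ is $(1-\frac1d)Y$, where $Y=\sum_j\g_j\otimes y_j$. So
$\|Y\|_d\lesssim_d\kappa(y)$ by \eqref{eq:dual}, and $y_j=\frac12(\g_jY+Y\g_j)$.

If $a_y$ takes values in $\cM$ almost everywhere, then polar coordinates,
homogeneity and \eqref{eq:scale} give
\begin{equation}\label{eq:volume}
  (d-1)\la^{d-1}\int_{\R^d}\rho_\la(a_y(\xi))\,d\xi=\kappa(y)^d,\qquad\la>0 .
\end{equation}

Fix a real $\phi\in C_c^\infty(\R^d)$, supported in the unit ball, with
$\|\phi\|_2=1$. For an integer $\ell\ge1$ we use the windows $g_\xi=g(\cdot-\xi)$
with $g=\ell^{-d/2}\phi(\cdot/\ell)$. Put
\[
  G_\ell(t)=\int_{\R^d}g(v+t)g(v)\,dv,\qquad
  y^\ell=\big(U(G_\ell f_1),\dots,U(G_\ell f_d)\big).
\]
Then $G_\ell(t)=G_1(t/\ell)$ with $G_1\in C_c^\infty$ and $G_1(0)=1$. Hence
$y^\ell\to y$ as distributions when $\ell\to\infty$. If the $y_j$ are Schwartz, the
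convergence holds in the Schwartz topology.

\subsection{The lower estimate}

We need a semicontinuity property of $\rho_1$.

\begin{lem}\label{lem:lsc}
Let $z_n=U(h_n)\in\cM$, where the $h_n$ are supported in a fixed ball. Suppose that
$z_n\to z$ as distributions and that $L=\liminf_n\rho_1(z_n)$ is finite. Then
$z\in\cM$ and $\rho_1(z)\le L$.
\end{lem}

\begin{proof}
Passing to a subsequence, write $z_n=b_n+c_n$ with $\|b_n\|_\infty\le1$ and
$\|c_n\|_1\to L$. Take $\psi\in C_c^\infty(\R^d)$ equal to $1$ near the closed ball,
and consider the map $U(h)\mapsto U(\psi h)$. It is bounded on $\cM$. Indeed,
conjugation by the function $e^{\ri(\xi,\cdot)}$ is an automorphism of $\cM$ which
multiplies $h$ by $e^{\ri(\xi,\cdot)}$, and $\psi$ is a superposition of these
exponentials with an integrable density. The map is also bounded from $L_1(\cM)$ to
$\cM$, because $\|h\|_\infty\le\|U(h)\|_1$ by duality from
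$\|U(k)\|_\infty\le\|k\|_1$.

This map fixes each $z_n$, so $(z_n)$ is bounded in $\cM$. Along a subnet,
$b_n\to b$ and $c_n\to c$ in the weak$^*$ topology. Then $z=b+c$ with
$\|b\|_\infty\le1$ and $\|c\|_1\le L$, and \eqref{eq:var} applies.
\end{proof}

\begin{prop}\label{prop:lower}
Let $y$ be a tuple of tempered distributions such that $T_y$ extends to a bounded
operator. Then $\kappa(y)\le w_-(T_y)$.
\end{prop}

\begin{proof}
Write $T=T_y$ and assume that $w_-(T)<\infty$. Choose $\la_n\to0$ along which the
lower limit defining $w_-(T)$ is attained. Fix $\ell$ and put
$z_n(\xi)=\la_n^{-1}T^\flat(\xi/\la_n)$. By Lemma~\ref{lem:lower},
\[
  \int_{\R^d}\rho_1(z_n(\xi))\,d\xi
  =\la_n^{d-1}\int_{\R^d}\rho_{\la_n}(T^\flat(\xi))\,d\xi
  \le\la_n^{d-1}R_{\la_n}(T).
\]
Fatou's lemma therefore gives
\begin{equation}\label{eq:fatou}
  (d-1)\int_{\R^d}\liminf_n\rho_1(z_n(\xi))\,d\xi\le w_-(T)^d .
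\end{equation}

Next we compute $T^\flat(\xi)$ for $|\xi|>\ell$. If $k$ is a Schwartz function, the
kernel of $g_\xi U(k)g_\xi$ is smooth and compactly supported in
$(\R^d\setminus\{0\})^2$. The trace in \eqref{eq:flat} is then the pairing of
\eqref{eq:Ty} with the transpose of this kernel. The factors $\omega(u,v)$ and
$\omega(v,u)$ cancel, leaving
\[
  \tau\big(T^\flat(\xi)U(k)\big)
  =\sum_j\iint\tr\big(\sigma_j(u,v)k(v-u)\big)\,g_\xi(u)g_\xi(v)\,f_j(u-v)\,du\,dv
\]
in the sense of distributions. Substitute $u=v+t$, compare with (Q2), and use the
homogeneity of $\sigma_j$. For fixed $\xi\ne0$ and all large $n$ we find
\[
  z_n(\xi)=U\Big(\sum_jm_{j,n}f_j\Big),\qquad
  m_{j,n}(t)=\int_{\R^d}\sigma_j\big(\xi+\la_n(v+t),\,\xi+\la_nv\big)\,g(v+t)g(v)\,dv .
\]
The $m_{j,n}$ are supported in $\{|t|\le2\ell\}$, and they converge to
$\sigma_j(\xi,\xi)G_\ell$ uniformly with all derivatives. So
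$z_n(\xi)\to a_{y^\ell}(\xi)$ as distributions.

By \eqref{eq:fatou} and Lemma~\ref{lem:lsc}, for almost every $\xi$ we have
$a_{y^\ell}(\xi)\in\cM$ and $\rho_1(a_{y^\ell}(\xi))\le\liminf_n\rho_1(z_n(\xi))$.
Now \eqref{eq:volume} and \eqref{eq:fatou} show that $\kappa(y^\ell)\le w_-(T)$.
Finally, $a_{y^\ell}(s)\to a_y(s)$ as distributions for each $s\in\Sp$. By
\eqref{eq:dual} and Fatou's lemma,
$\kappa(y)\le\liminf_\ell\kappa(y^\ell)\le w_-(T)$.
\end{proof}

\subsection{The upper estimate}

\begin{prop}\label{prop:upper}
If $\|y\|_d<\infty$, then $w_+(T_y)\le\kappa(y)$.
\end{prop}

\begin{proof}
Both sides are seminorms which are continuous with respect to $\|y\|_d$, by
Proposition~\ref{prop:bound}, Lemma~\ref{lem:riesz}(ii) and \eqref{eq:equiv}. By
(Q1) we may therefore assume that the $f_j$ are Schwartz functions. Then
$\|y^\ell-y\|_d\to0$, so it is enough to prove that $w_+(T_{y^\ell})\le\kappa(y)$
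for each fixed $\ell$.

Apply Lemma~\ref{lem:upper} to $a_y$ on $\Omega=\R^d\setminus\{0\}$. In view of
\eqref{eq:volume}, we get $Q(a_y)\in\cL_{d,\infty}$ and $w_+(Q(a_y))\le\kappa(y)$.
By Lemma~\ref{lem:riesz}(ii), it remains to show that $E=T_{y^\ell}-Q(a_y)$ is in
$\cL_d$.

Since $G_\ell(u-v)=\int g_\xi(u)g_\xi(v)\,d\xi$, the kernel of $E$ is
$\omega(u,v)\sum_je_j(u,v)f_j(u-v)$, where
\[
  e_j(u,v)=\int_{\R^d}\big(\sigma_j(u,v)-\sigma_j(\xi,\xi)\big)\,g_\xi(u)g_\xi(v)\,d\xi .
\]
The integrand vanishes unless $\xi$ and $v$ are within $2\ell$ of $u$. Let $E_0$ be
the part of $E$ with $|u|<4\ell$. There $|v|\le6\ell$ and
$\|e_j(u,v)\|\lesssim1+(|u|+|v|)^{-1}$, because $|\xi|^{-1}$ is locally integrable.
This bound is locally square integrable on $\R^{2d}$, so
$E_0\in\cL_2\subset\cL_d$.

For $|u|\ge4\ell$, the gradient of $\sigma_j$ is $O(|u|^{-2})$ on
$B(u,|u|/2)\times B(u,|u|/2)$ by homogeneity, and so
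$\|e_j(u,v)\|\lesssim|u|^{-2}$. For $k\ge1$ let $E_k$ be the part of $E$ with
$2^{k+1}\ell\le|u|<2^{k+2}\ell$. Its kernel is $O(4^{-k}\sum_j|f_j(u-v)|)$. Hence,
with constants independent of $k$,
\[
  \|E_k\|\lesssim4^{-k},\qquad\|E_k\|_{\cL_2}\lesssim4^{-k}2^{kd/2},\qquad
  \|E_k\|_{\cL_d}\le\|E_k\|^{1-2/d}\|E_k\|_{\cL_2}^{2/d}\lesssim2^{-k}.
\]
Summing over $k$ gives $E\in\cL_d$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{necessity}]
By \eqref{eq:equiv}, \eqref{eq:grad}, Proposition~\ref{prop:lower} and
Lemma~\ref{lem:riesz}(i),
\[
  \|x\|_{\dot W^1_d}\lesssim_d\kappa(\nabla x)\le w_-(\qd x)
  \lesssim_d\|\qd x\|_{d,\infty}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Put $\kappa=\kappa(\nabla x)$, so that $\kappa\asymp_d\|x\|_{\dot W^1_d}$.
Propositions~\ref{prop:bound}, \ref{prop:lower} and~\ref{prop:upper} give
$w_-(\qd x)=w_+(\qd x)=\kappa$. By Lemma~\ref{lem:riesz}(iii),
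$n\,\mu(n,\qd x)^d\to\kappa^d$. Consequently, with respect to an orthonormal
sequence of eigenvectors, $|\qd x|^d-\kappa^d\,\mathrm{diag}(\frac1{n+1})$ is
diagonal with entries $o(1/n)$. It is thus a limit in $\cL_{1,\infty}$ of finite
rank operators, and every continuous trace vanishes on it. Hence
$\varphi(|\qd x|^d)=\kappa^d$.
\end{proof}

\begin{rk}\label{rk:gamma}
We compare \eqref{eq:main} with \eqref{eq:old}. Put $a=\sum_j\g_j\otimes A_j$ and
$B=\sum_j|A_j|^2$. Since $A_j=\frac12(\g_ja+a\g_j)$, we always have
$\|a\|_d^d\asymp_d\sum_j\|A_j\|_d^d\asymp_d\tau_\theta(B^{d/2})$. Furthermore,
\[
  |a|^2=1\otimes B+\sum_{j<k}\g_j\g_k\otimes(A_j^*A_k-A_k^*A_j).
\]
The last sum has trace zero when $d=2$. It vanishes when $A_j^*A_k=A_k^*A_j$ for
all $j,k$, for example if $\theta=0$ and $x$ is a real function. In both cases
\eqref{eq:main} equals \eqref{eq:old} with $c_d=N/(d(2\pi)^d)$. In particular, this
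is the only possible value of $c_d$.

Now let $d\ge3$ and $\theta=0$. Let $x=x_1+\ri x_2$, where $x_1,x_2$ are real
Schwartz functions whose classical gradients are linearly independent at some
point. Let $p$ and $q$ be the projections of these gradients onto $s^\perp$.
Pointwise,
\[
  |a|^2=B+\ri[\g(p),\g(q)],\qquad B=|p|^2+|q|^2 .
\]
The matrix $\ri[\g(p),\g(q)]$ is self-adjoint and traceless, and it is non-zero
when $p,q$ are linearly independent. As $d\ge3$, this happens on a non-empty open
subset of $\R^d\times\Sp$. By the strict convexity of $r\mapsto r^{d/2}$, we have
$\tr|a|^d\ge NB^{d/2}$ everywhere, with strict inequality on that set. So
\eqref{eq:main} is strictly larger than \eqref{eq:old} for this $x$. The discrepancy
arises at the step of \cite{MSX} where the terms $\g_j\g_k$ with $j\neq k$ are
discarded before the power $d/2$ is taken.
\end{rk}

\section{Commutator estimates for $\qe$}\label{sec:comm}

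The operator $J$ is multiplication by $\langle u\rangle=(1+|u|^2)^{1/2}$ on
$L_2(\R^d)$.

\begin{proof}[Proof of Theorem \ref{commutator}]
Let $x=U(f)$. The kernel of $K=[J^\alpha,x]J^{-\beta}$ is $\omega(u,v)h(u-v,v)$,
where
\[
  h(t,v)=\big(\langle v+t\rangle^\alpha-\langle v\rangle^\alpha\big)
  \langle v\rangle^{-\beta}f(t).
\]
Write the difference as the integral of a derivative along the segment from $v$ to
$v+t$, and use Peetre's inequality
$\langle v+t\rangle^c\lesssim_c\langle v\rangle^c\langle t\rangle^{|c|}$. This shows
that $h$ and each of its derivatives is
$O(\langle v\rangle^{-\nu}\langle t\rangle^{-M})$ for every $M$. By Young's
inequality,
\begin{equation}\label{eq:young}
  \|K\chi\|\lesssim\sup_v|\chi(v)|\langle v\rangle^{-\nu}
\end{equation}
for every bounded function $\chi$. In particular, $K$ is bounded if $\nu\ge0$.

Let $\nu>0$ and fix $0<q<\min\{1,d/\nu\}$. Choose $0\le\psi\in C_c^\infty(\R^d)$
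with $\sum_{m\in\mathbb Z^d}\psi(\cdot-m)=1$, and put $K_m=K\psi(\cdot-m)$. Since
$\omega(u+m,v+m)=\omega(u,m)\omega(u,v)\omega(m,v)$, the operator $K_m$ has the same
singular values as the operator with kernel
\[
  \omega(u,v)\,h(u-v,v+m)\,\psi(v).
\]
After multiplication by $\langle m\rangle^\nu$, these kernels form a bounded set in
$\cS(\R^{2d})$. The corresponding operators then form a bounded set in $\cL_q$, as
one sees by factoring out a large negative power of the harmonic oscillator. Thus
$\|K_m\|_{\cL_q}\lesssim\langle m\rangle^{-\nu}$.

Given $n\ge0$, let $L=(n+1)^{1/d}$ and $K'=\sum_{|m|\le L}K_m$. The $q$-triangle
inequality gives
\[
  L^d\mu(n,K')^q\le\|K'\|_{\cL_q}^q\lesssim\sum_{|m|\le L}\langle m\rangle^{-\nu q}
  \lesssim L^{d-\nu q},
\]
while $\|K-K'\|\lesssim L^{-\nu}$ by \eqref{eq:young}. Therefore
$\mu(n,K)\lesssim L^{-\nu}=(n+1)^{-\nu/d}$.
\end{proof}

\end{document}
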